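\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.54cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\D}{\mathcal D}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Zz}{\mathcal Z}
\newcommand{\Aa}{\mathcal A}
\newcommand{\Rr}{\mathcal R}

\begin{document}

\title[The hitting time for rainbow arborescences]{A short proof of the hitting time theorem for rainbow arborescences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that the edges of the complete digraph on $n$ vertices arrive in random order, each with an independent uniform colour from a palette of size $q$. For $q=(1+50\log\log n/\log n)n$, Bal, Bennett, Cooper, Frieze and Pra\l{}at proved that, asymptotically almost surely, a rainbow spanning arborescence appears as soon as at most one vertex has in-degree zero. We give a short, elementary proof by the second moment method. The argument needs no spare colours, so it also determines the hitting time for $q=n-1$, answering a question of the same authors.
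\end{abstract}

\maketitle

\section{Introduction and the main result}

A subgraph of an edge-coloured graph is \textbf{rainbow} if no colour occurs on it twice. Rainbow spanning subgraphs of randomly coloured random graphs have been widely studied; see \cite{FK,FL} for Hamilton cycles and \cite{CF} for more general subgraphs. For spanning trees the exact hitting time is known. Frieze and McKay~\cite{FM} showed that a.a.s.\footnote{An event holds \textbf{asymptotically almost surely} (\textbf{a.a.s.}) if its probability is $1-o(1)$ as $n\to\infty$. Logarithms are natural, and $n$ is always assumed to be large.}\ the random graph process acquires a rainbow spanning tree as soon as it is connected and shows $n-1$ colours. Their proof rests on Edmonds' matroid intersection theorem, as does the later work on $k$-out graphs~\cite{BFP}. The directed problem involves three matroids, and deciding whether a coloured digraph has a rainbow arborescence with a given root is NP-complete~\cite{BKYY}.

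\medskip

Let $V=[n]$ and $N=n(n-1)$, and list the edges of the complete digraph on $V$ in a uniformly random order $e_1,\dots,e_N$. The \textbf{random digraph process} consists of the digraphs $\D(n,m)=(V,\{e_1,\dots,e_m\})$. The edges receive independent uniform colours from a set $W$ of size $q$. An edge $wv$ points from its \textbf{tail} $w$ to its \textbf{head} $v$, and we identify a digraph on $V$ with its edge set. An \textbf{arborescence} is a spanning tree on $V$ directed away from one vertex, its \textbf{root}. As in~\cite{BBCFP}, put
\begin{align*}
m_{\Cc}&=\min\{m:\text{at least $n-1$ colours occur in $\D(n,m)$}\},\\
m_{\Zz}&=\min\{m:\text{at least $n-1$ vertices have positive in-degree in $\D(n,m)$}\},\\
m_{\Aa}&=\min\{m:\text{$\D(n,m)$ contains an arborescence}\},\\
m_{\Rr}&=\min\{m:\text{$\D(n,m)$ contains a rainbow arborescence}\},
\end{align*}
where $\min\emptyset=\infty$. We always have $m_{\Rr}\ge m_{\Aa}\ge m_{\Zz}$ and $m_{\Rr}\ge m_{\Cc}$. Our aim is a short proof of the following theorem.

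\begin{theorem}[Bal, Bennett, Cooper, Frieze and Pra\l{}at~\cite{BBCFP}]\label{thm:main}
Let $q=(1+50\varepsilon)n$, rounded either way, where $\varepsilon=\log\log n/\log n$. Then a.a.s.
\[
m_{\Rr}=m_{\Aa}=m_{\Zz}.
\]
\end{theorem}

The proof in~\cite{BBCFP}, the only earlier one we know of, splits the palette and treats vertices of small in-degree separately. It matches vertices to colours, grows a tree of order $n^{2/3}$ in unused colours, enlarges it by Burtin's theorem on epidemics in random mappings, and attaches the remaining pieces with reserved colours. We keep only the matching step. Our tools are K\H{o}nig's theorem (in a bipartite graph, a largest matching and a smallest vertex cover have equal size) and the inequalities of Markov and Chebyshev.

Since no colours are reserved, the same argument gives the following statement. The case $q=n-1$ answers a question from \cite[Section~3]{BBCFP}.

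\begin{theorem}\label{thm:general}
If $n-1\le q=(1+o(1))n$, then a.a.s.
\[
m_{\Rr}=\max\{m_{\Zz},m_{\Cc}\}.
\]
\end{theorem}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:general}}

\subsection{Overview}

A \textbf{selection} is a set of $n-1$ edges with distinct heads and distinct colours. Its \textbf{root} is the vertex that is not one of these heads. Selections can be recognised without looking at any tails.

We first reveal heads and colours. We find one selection at the hitting time (Lemma~\ref{lem:one}), and turn it into $n^2$ selections that are pairwise almost disjoint (Lemma~\ref{lem:many}). We then reveal the tails. By Cayley's formula, each selection is an arborescence with probability about $e/n$. A count of trees (Lemma~\ref{lem:count}) bounds the correlation between any two of these events, and Chebyshev's inequality shows that one of them occurs.

Matching heads to colours while the tails stay hidden is an idea from~\cite{BBCFP}; see also~\cite{CF}. Lemma~\ref{lem:one} is the counterpart of \cite[Lemma~2.1]{BBCFP}, and both are proved by counting minimal violations of Hall's condition, in the tradition of Erd\H{o}s and R\'enyi~\cite{ER}. Property (P1) below is a familiar pseudorandomness condition, used for example in~\cite{BKS} to find long directed paths. Lemma~\ref{lem:count}(i) is a classical extension of Cayley's formula, and counting trees by joining components one edge at a time is in the spirit of Pitman~\cite{P}.

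\subsection{Proof}

Assume throughout that $n-1\le q=(1+o(1))n$, and write $m^*=\max\{m_{\Zz},m_{\Cc}\}$. Generate the process by giving the $N$ edges independent uniform labels in $[0,1]$ and sorting them by label. Let $D_-$ and $D_+$ consist of the edges with labels at most
\[
p_-=\frac{0.9\log n}{n}\qquad\text{and}\qquad p_+=\frac{2\log n}{n},
\]
respectively. The number of vertices of in-degree zero in $D_\pm$ is binomial with mean $n(1-p_\pm)^{n-1}$, and the number of colours missing from $D_\pm$ has mean $q(1-p_\pm/q)^N$. Both means are $n^{0.1+o(1)}$ for $D_-$ and $n^{-1+o(1)}$ for $D_+$. Hence a.a.s.
\begin{equation}\label{eq:window}
|D_-|<m_{\Zz}\le m^*\le |D_+|.
\end{equation}
Also, by Markov's inequality, a.a.s.\ at most $\sqrt n$ colours are missing from $D_-$. When $q=(1+50\varepsilon)n$, this gives $m_{\Cc}\le|D_-|<m_{\Zz}$. So Theorem~\ref{thm:general} implies Theorem~\ref{thm:main}, and it remains to find a rainbow arborescence in $\D(n,m^*)$.

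\begin{lemma}\label{lem:one}
A.a.s.\ $\D(n,m^*)$ contains a selection.
\end{lemma}

\begin{proof}
Regard each edge as joining its head to its colour. This turns $D_-$, $\D(n,m^*)$ and $D_+$ into bipartite multigraphs $B_-$, $B$ and $B_+$ with sides $V$ and $W$, and turns selections into matchings of size $n-1$. By the definition of $m^*$, each side of $B$ has at least $n-1$ non-isolated vertices.

Suppose that \eqref{eq:window} holds and that $B$ has no such matching. Then $B$ has a vertex cover of size at most $n-2$. The cover meets one side in a set $Y_0$ with $|Y_0|\le n/2-1$. The other side has at least $|Y_0|+1$ non-isolated vertices outside the cover, and all their neighbours lie in $Y_0$. Among these vertices, take a smallest set $X$ whose neighbourhood $Y$ in $B$ satisfies $|Y|<|X|$. Then $k=|X|$ satisfies $2\le k\le n/2$. By minimality, $|Y|=k-1$, and deleting a vertex from $X$ does not shrink its neighbourhood. As $B_-\subseteq B\subseteq B_+$, it follows that
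\begin{itemize}
\item[(a)] in $B_+$, every member of $Y$ has at least two neighbours in $X$;
\item[(b)] in $B_-$, no member of $X$ has a neighbour outside $Y$.
\end{itemize}
We show that a.a.s.\ there is no such pair $(X,Y)$.

Fix sets $X,Y$ of sizes $k,k-1$ on opposite sides. To certify (a), choose two members of $X$ for each member of $Y$, and choose tails that make the resulting head--colour pairs into $2k-2$ distinct edges. There are at most $\binom k2^{k-1}n^{2k-2}$ choices. For each, the edges lie in $D_+$ with the required colours with probability $(p_+/q)^{2k-2}$.

The other edges are independent of these and of one another. If $X\subseteq V$, at least $k(n-3)$ of them have their head in $X$, and each of those violates (b) with probability at least $p_-(n-k)/q$. If $X\subseteq W$, at least $(n-k)(n-1)$ of them have their head outside $Y$, and each of those violates (b) with probability $p_-k/q$. In either case, the probability that none violates (b) is at most
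\[
\exp\bigl(-p_-k(n-k)(n-3)/q\bigr)\le n^{-0.8k(1-k/n)}.
\]
Since $\binom k2^{k-1}\le e^{2k}k!\,(k-1)!$ and $np_+/q\le 3(\log n)/n$, the expected number of pairs with $|X|=k$ satisfying (a) and (b) is at most
\[
\frac{2(2n)^{2k-1}}{k!\,(k-1)!}\binom k2^{k-1}\Bigl(\frac{np_+}{q}\Bigr)^{2k-2}n^{-0.8k(1-k/n)}
\le (20\log n)^{2k}\,n^{1-0.8k(1-k/n)}.
\]
The right side is $n^{-0.6+o(1)}$ for $k=2$, and at most $n^{1-0.35k}$ for $3\le k\le n/2$. Its sum over $k$ is therefore $o(1)$.
\end{proof}

Next, we move this selection almost entirely into each of many sparse random subgraphs.

\begin{lemma}\label{lem:many}
Let $s=\lceil n/\log\log n\rceil$. A.a.s.\ $\D(n,m^*)$ contains selections $M_1,\dots,M_{n^2}$ with a common root such that $|M_i\cap M_j|\le5s$ whenever $i\ne j$.
\end{lemma}

\begin{proof}
Put $\delta=(\log n)^{-2/3}$. For $1\le i\le n^2$, form $H_i$ by keeping each edge of $D_-$ with probability $\delta$, all choices being independent. A.a.s.\ the following hold.
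\begin{itemize}
\item[(P1)] For all $S\subseteq V$ and $C\subseteq W$ of size $s$, every $H_i$ has an edge with head in $S$ and colour in $C$.
\item[(P2)] $|H_i\cap H_j|<s$ whenever $i\neq j$.
\end{itemize}
Indeed, the two failure probabilities are at most
\[
n^2\,2^{n+q}\Bigl(1-\frac{\delta p_-s}{q}\Bigr)^{s(n-1)}
\qquad\text{and}\qquad
n^4\binom Ns(\delta^2p_-)^s\le n^4\Bigl(\frac{eN\delta^2p_-}{s}\Bigr)^s.
\]
Both tend to zero, because $\delta p_-s^2/n\to\infty$ and $N\delta^2p_-/s\to0$.

Assume (P1), (P2) and \eqref{eq:window}, and let $u$ be the root of a selection given by Lemma~\ref{lem:one}. Among the selections in $\D(n,m^*)$ with root $u$, let $M_i$ have as many edges in $H_i$ as possible. We claim that $|M_i\setminus H_i|<2s$.

Define an auxiliary digraph with vertex set $M_i\setminus H_i$, putting $f\to g$ if some edge of $H_i$ has the head of $f$ and the colour of $g$. Suppose it has a directed cycle. Replace each $f$ on the cycle by an edge of $H_i$ giving the arc of the cycle that leaves $f$. This preserves the heads and permutes the colours, so it yields a selection with more edges in $H_i$, a contradiction. Thus the auxiliary digraph is acyclic, and its vertices can be ordered so that all arcs go forwards. If it had at least $2s$ vertices, (P1) would give an arc from the last $s$ to the first $s$. This proves the claim, and so
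\[
|M_i\cap M_j|\le|M_i\setminus H_i|+|M_j\setminus H_j|+|H_i\cap H_j|\le 5s.\qedhere
\]
\end{proof}

The last lemma is deterministic. A \textbf{branching} is a spanning forest on $V$ in which each component is directed away from its own root.

\begin{lemma}\label{lem:count}
Let $F$ be a branching with $k+1$ components, one of which has root $u$ and $t$ vertices. Call an arborescence a \textbf{completion} of $F$ if it has root $u$ and contains $F$.
\begin{itemize}
\item[(i)] There are exactly $tn^{k-1}$ completions.
\item[(ii)] For each completion $T$, at most $t(n-1)^{k-1}$ completions $T'$ satisfy $T\cap T'=F$.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $k$. If $k=0$, then $t=n$ and both parts are clear. Otherwise, let $v\ne u$ be a root of $F$, and let its component have $r$ vertices. In any completion, the parent $w$ of $v$ is one of the $n-r$ vertices outside this component. For each such $w$, let $t_w$ be the order of the component of $u$ in the branching $F+wv$. Then $t_w=t+r$ for $t$ choices of $w$, and $t_w=t$ for the others. Hence
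\[
\sum_w t_w=(n-r)t+tr=tn,
\]
and by induction $F$ has $\sum_w t_wn^{k-2}=tn^{k-1}$ completions.

For (ii), take $v$ to be a root of $F$ farthest from $u$ in $T$, and let $w_0$ be its parent in $T$. The subtree of $T$ at $v$ is then exactly the component of $v$ in $F$. So $T_w=T-w_0v+wv$ is a completion of $F+wv$ for every $w$ as above. If $T\cap T'=F$, then $T'$ contains $wv$ for some $w\ne w_0$, and $T_w\cap T'=F+wv$. By induction, and since $t_{w_0}\ge t$, the number of such $T'$ is at most
\[
\sum_{w\ne w_0}t_w(n-1)^{k-2}\le(tn-t)(n-1)^{k-2}=t(n-1)^{k-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Condition on the head and the colour of each of $e_1,\dots,e_N$. This information determines $m^*$ and whether the conclusion of Lemma~\ref{lem:many} holds. Assume that it does, and fix $M_1,\dots,M_{n^2}$, with root $u$, as sets of positions in the list $e_1,\dots,e_N$. Under this conditioning, the tails of the edges with head $v$ form a uniformly random ordering of $V\setminus\{v\}$, independently for different $v$. All probabilities below are conditional, and the error terms depend only on $n$.

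Let $\mathcal T_i$ be the event that $M_i$ is an arborescence. The tails of $M_i$ have $(n-1)^{n-1}$ equally likely outcomes. By Lemma~\ref{lem:count}(i) with $F$ edgeless, $n^{n-2}$ of them give arborescences. Thus
\[
\rho:=\Prob(\mathcal T_i)=\frac{n^{n-2}}{(n-1)^{n-1}}=\frac{e+o(1)}{n},
\]
and, given $\mathcal T_i$, the selection $M_i$ is a uniformly random arborescence with root $u$.

Fix $j\ne i$. Let $A$ be the set of heads of $M_i\cap M_j$, so that $|A|\le5s=o(n)$, and put $k=n-1-|A|$. For an arborescence $T$ with root $u$, let $F$ be the branching formed by its edges with heads in $A$, and let $t(T)$ be the order of the component of $u$ in $F$. Given $M_i=T$, the $k$ edges of $M_j\setminus M_i$ have independent tails, each uniform on $n-2$ vertices. If $\mathcal T_j$ occurs, then $M_j$ is a completion of $F$ that meets $T$ exactly in $F$. By Lemma~\ref{lem:count}(ii),
\begin{equation}\label{eq:pair}
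\Prob(\mathcal T_j\mid M_i=T)\le\frac{t(T)(n-1)^{k-1}}{(n-2)^k}
\le\frac{t(T)}{n-1}\Bigl(\frac{n-1}{n-2}\Bigr)^{n-1}=(1+o(1))\rho\,t(T).
\end{equation}

Now $t(T)$ counts the directed paths in $T$ that start at $u$ and have all their other vertices in $A$, including the path of length zero. There are at most $|A|^\ell$ possible paths of length $\ell$. By Lemma~\ref{lem:count}(i), each lies in $(\ell+1)n^{n-2-\ell}$ of the $n^{n-2}$ arborescences with root $u$. Therefore
\[
\E\bigl[t(M_i)\mid\mathcal T_i\bigr]\le\sum_{\ell\ge0}(\ell+1)\Bigl(\frac{|A|}{n}\Bigr)^\ell
\le\Bigl(1-\frac{5s}{n}\Bigr)^{-2}=1+o(1).
\]
Averaging \eqref{eq:pair} over $T$ gives $\Prob(\mathcal T_i\cap\mathcal T_j)\le(1+o(1))\rho^2$.

Let $Z$ be the number of events $\mathcal T_i$ that occur. Then $\E Z=n^2\rho\to\infty$ and $\E Z^2\le\E Z+(1+o(1))(\E Z)^2$. By Chebyshev's inequality, a.a.s.\ $Z>0$. Every selection is rainbow, so a.a.s.\ $\D(n,m^*)$ contains a rainbow arborescence. This proves Theorem~\ref{thm:general}, and with it Theorem~\ref{thm:main}.
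\end{proof}

\section{Conclusion and open questions}

Polynomially many selections suffice above because each is an arborescence with probability of order $1/n$. The authors of~\cite{BBCFP} also ask about rainbow copies of a prescribed tree, such as a directed Hamilton path. A selection is a Hamilton path only with the exponentially small probability $(n-1)!/(n-1)^{n-1}$, so our argument does not apply. Can a second moment computation over an exponentially large family of selections give a hitting time result in that case?

\end{document}
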